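# A short proof that the quantized trace ring of two 2×2 matrices is the classical one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos and Lenagan proved that, for transcendental $q$, the quantized trace ring and the quantized algebra of two generic $2\times2$ matrices are isomorphic to their classical counterparts. We give an elementary proof that works for every $q\neq0$, including roots of unity. By restricting to one explicit pair of nilpotent matrices, we show that the alternating words in the two generic matrices form a basis over a central polynomial ring. The multiplication table of this basis does not involve $q$. We also shorten the proofs of their theorems on Hilbert series and generators for matrices of any size.

## 1. Introduction

Let $\mathcal R(N,m)$ be the ring of invariants of $m$ complex $N\times N$ matrices under simultaneous conjugation. The *trace ring* $\mathcal T(N,m)$ is the ring of equivariant matrix-valued polynomial maps, and $\mathcal G(N,m)$ is its subalgebra generated by the generic matrices. Domokos and Lenagan [DL] introduced quantum analogues $\mathcal R_q,\mathcal T_q,\mathcal G_q$, whose definitions are recalled in §2.

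For $N=m=2$, let $X,Y$ be the quantum generic matrices, and write $\operatorname{tr}F=F_{11}+q^{-2}F_{22}$. Put
$$A=\operatorname{tr}X,\qquad B=\operatorname{tr}Y,\qquad E=AB-q^{-2}\operatorname{tr}(XY),$$
$$C=q^{-2}X_{22}X_{11}-X_{12}X_{21},\qquad D=q^{-2}Y_{22}Y_{11}-Y_{12}Y_{21}.$$
We identify these five elements with scalar matrices. The letters $x,y,a,b,c,d,e$ denote the corresponding objects at $q=1$. The *alternating words* are $I,X,Y,XY,YX,XYX,YXY,\dots$.

**Theorem 1.** *For every $q\in\mathbb C^\times$, the algebra $Z=\mathbb C[A,B,C,D]$ is a central polynomial ring in four variables, and the alternating words form a $Z$-basis of $\mathcal T_q(2,2)$. Consequently*
$$\mathcal T_q(2,2)\cong Z\langle X,Y\rangle\big/(X^2-AX+C,\ \ Y^2-BY+D).$$

This presentation does not contain $q$, and it yields the main theorem of [DL] with no restriction on $q$.

**Theorem 2** ([DL, Theorem 5.4] for transcendental $q$). *For every $q\in\mathbb C^\times$ there is an algebra isomorphism $\mathcal T_q(2,2)\to\mathcal T(2,2)$ with*
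$$(X,Y,A,B,C,D)\mapsto(x,y,a,b,c,d),\qquad E\mapsto e+(1-q^{-2})xy.$$
*It restricts to an isomorphism $\mathcal G_q(2,2)\cong\mathcal G(2,2)$, and the Hilbert series of $\mathcal G_q(2,2)$ is*
$$\frac{(1-s)(1-t)(1-st)+st}{(1-s)^2(1-t)^2(1-st)}.$$

**Previous work.** For $q=1$, the Hilbert series is due to Formanek, Halpin and Li [FHL]. The description of the classical trace ring as a coproduct of commutative rings is due to Formanek and Schofield [FS]. Later work such as [BR, CL] studies the invariants of the determinant-one versions of the quantum algebras and their relation to skein algebras.

The only earlier proof of the quantum isomorphism that I know is the one in [DL]. It uses:

1. cosemisimplicity and character theory of the quantum group, to compute Hilbert series;
2. specialization from transcendental $q$ to $q=1$;
3. the known structure of the classical rings;
4. three matrix identities, verified by unprinted calculations with the sixteen relations between the entries of $X$ and those of $Y$;
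5. a further calculation in the classical trace ring.

**What is new.** The proof below needs none of these five steps. It rests on three short lemmas (§3), and it proves the classical case at the same time. Two of the three identities in step 4 turn out to be unnecessary. The remaining one is needed only to name the image of $E$, and we derive it in a few lines (§4). To my knowledge, Theorems 1 and 2 are new for algebraic $q\ne1$.

The map $\Phi$ in Lemma 4 is a quantum orbit map. For a single matrix, such maps were used by Donin and Mudrov [DM] and, on the nilpotent cone, by Domokos [D]. Here we apply one to a pair of opposite nilpotent matrices over a quantum plane.

Section 5, which is independent of §§3–4, gives shorter proofs of the two theorems of [DL] for general $N$ and $m$. No result proved in [DL] is used anywhere.

## 2. Definitions and standard facts

Let $E_{ij}$ be the matrix units, write $F_1=F\otimes I$ and $F_2=I\otimes F$, and set
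$$R=q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}E_{ii}\otimes E_{jj}+(q-q^{-1})\sum_{i>j}E_{ij}\otimes E_{ji}.$$

The quantum matrix algebra $\mathcal M$ is generated by the entries of $T=(t_{ij})$, subject to $RT_1T_2=T_2T_1R$. It is a graded domain, and the ordered monomials in the $t_{ij}$, for any fixed order, form a basis [PW, §3.5]. The quantum determinant is central, and $H=\mathcal M/(\det_q-1)$ is the Hopf algebra $\mathcal F_q(SL_N)$. For $N=2$,
$$t_{11}t_{12}=qt_{12}t_{11},\qquad t_{21}t_{22}=qt_{22}t_{21},\qquad T^{-1}=\begin{pmatrix}t_{22}&-q^{-1}t_{12}\\-qt_{21}&t_{11}\end{pmatrix}\ \text{ over }H. \tag{1}$$

The *reflection equation algebra* $\mathcal B$ is generated by the entries of a matrix $X$, subject to
$$X_2R_{21}X_1R=R_{21}X_1RX_2 .$$
It is a right $H$-comodule algebra with coaction $\operatorname{Ad}X=T^{-1}XT$. In such formulas, entries of $T$ commute with entries of $X$.

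The algebra $\mathcal A=\mathcal A_q(N,m)$ is the braided tensor product of $m$ copies of $\mathcal B$, with generating matrices $X(1),\dots,X(m)$; see [M, §§9.2, 10.3] and [KuS]. As a comodule it is $\mathcal B^{\otimes m}$. For $f$ in an earlier factor and $g$ in a later one,
$$gf=\sum\mathbf r(g_{(1)},f_{(1)})\,f_{(0)}g_{(0)},$$
where $\mathbf r$ is the universal r-form of $H$. Since $\mathbf r(1,\cdot)$ and $\mathbf r(\cdot,1)$ both equal the counit, a coinvariant of one factor commutes with the other factors. Equivalently, $\mathcal A$ is presented by the $m$ reflection equations together with
$$R^{-1}Y_1R\,X_2=X_2\,R^{-1}Y_1R\qquad\text{for }X=X(i),\ Y=X(j),\ i<j. \tag{2}$$
It is $\mathbb Z^m$-graded by the degrees in the $m$ matrices.

For any $H$-comodule algebra $\mathcal C$, call $F\in M_N(\mathcal C)$ a *concomitant* if $\operatorname{Ad}F=T^{-1}FT$. The concomitants form an algebra $\mathcal T(\mathcal C)$. The quantum trace $\operatorname{Tr}_qF=\sum_iq^{N+1-2i}F_{ii}$ of a concomitant is a coinvariant [RTF, M]. For $N=2$ we have $\operatorname{Tr}_q=q\operatorname{tr}$.

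By definition, $\mathcal R_q(N,m)$ is the algebra of coinvariants of $\mathcal A$, and $\mathcal T_q(N,m)=\mathcal T(\mathcal A)$. The algebra $\mathcal G_q(N,m)$ is the unital subalgebra of $\mathcal T_q(N,m)$ generated by the $X(i)$. At $q=1$ these are the classical rings.

## 3. Proof of Theorem 1

In §§3–4 we take $N=m=2$ and any $q\in\mathbb C^\times$.

### One matrix

Write $X=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}$. The reflection equation consists of the familiar six relations
$$\begin{aligned}
\delta\beta&=q^2\beta\delta,&\gamma\delta&=q^2\delta\gamma,&\gamma\beta&=\beta\gamma+(q^{-2}-1)\delta(\delta-\alpha),\\
\alpha\delta&=\delta\alpha,&\alpha\beta&=\beta\alpha+(q^{-2}-1)\beta\delta,\quad&\gamma\alpha&=\alpha\gamma+(q^{-2}-1)\delta\gamma .
\end{aligned}$$
Call the monomials $\beta^i\delta^j$ $(i,j\ge0)$ and $\gamma^i\delta^j$ $(i\ge1,\ j\ge0)$ *reduced*. The facts in the next lemma are well known; in particular, the quadratic equation is the quantum Cayley–Hamilton identity [PS]. We include the proof.

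**Lemma 3.** *The elements $A,C$ are algebraically independent central coinvariants of $\mathcal B$, and $X^2-AX+C=0$. The reduced monomials form a basis of $\mathcal B$ over $\mathbb C[A,C]$.*

*Proof.* Given the first row of relations, the second row says exactly that $A=\alpha+q^{-2}\delta$ is central. Put $\chi(z)=z^2-Az+C$ and eliminate $\alpha$. The first row and the definition of $C$ become
$$\delta\beta=q^2\beta\delta,\qquad\gamma\delta=q^2\delta\gamma,\qquad\gamma\beta=-\chi(\delta),\qquad\beta\gamma=-\chi(q^{-2}\delta). \tag{3}$$
These are the four entries of the equation
$$X(A-X)=\begin{pmatrix}A-q^{-2}\delta&\beta\\\gamma&\delta\end{pmatrix}\begin{pmatrix}q^{-2}\delta&-\beta\\-\gamma&A-\delta\end{pmatrix}=CI.$$
Thus $CI$ commutes with $X$, so $C$ is central. Since $A=\operatorname{tr}X$ is a coinvariant, $CI$ is a concomitant, so $C$ is a coinvariant too.

By (3), the reduced monomials span $\mathcal B$ over $\mathbb C[A,C]$. For independence, regard $A,C,\delta$ as indeterminates and form the skew Laurent ring $\mathbb C[A,C,\delta][\beta^{\pm1}]$, with $A,C$ central and $\delta\beta=q^2\beta\delta$. Relations (3) hold in this domain with $\gamma=-\chi(\delta)\beta^{-1}$, so $\mathcal B$ maps to it. The images of $\beta^i$ $(i\ge0)$ and $\gamma^i$ $(i\ge1)$ are nonzero and homogeneous of distinct degrees in $\beta$. Hence they are right linearly independent over $\mathbb C[A,C,\delta]$. ∎

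The same holds for $Y,B,D$. By §2, $Z$ is therefore a central polynomial subring of $\mathcal A$. Moreover, $\mathcal A$ is free over $Z$ on the products $\mu\nu$, where $\mu$ and $\nu$ are reduced monomials in the entries of $X$ and $Y$ respectively.

### Two nilpotent matrices

Let $\mathcal N=\mathcal A/(A,B,C,D)$. This is a bigraded comodule algebra whose basis consists of the products $\mu\nu$. Classically, a generic pair of nilpotent $2\times2$ matrices is conjugate to $(uE_{12},vE_{21})$, so a concomitant is determined by its values on such pairs. The same idea works for all $q$.

**Lemma 4.** *The alternating words form a $\mathbb C$-basis of $\mathcal T(\mathcal N)$.*

*Proof.* **Restriction.** Let $P=\mathbb C\langle u,v\rangle/(uv-q^2vu)$ be the quantum plane, with basis $u^kv^l$. We claim that
$$\rho(X)=uE_{12},\qquad\rho(Y)=vE_{21}$$
defines a homomorphism $\rho:\mathcal N\to P$. Every term of the six relations, for either matrix, maps to zero, and so do $A,B,C,D$. The matrix $R$ is block lower triangular with diagonal blocks $\operatorname{diag}(q,1)$ and $\operatorname{diag}(1,q)$, so
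$$R^{-1}(E_{21}\otimes I)R=E_{21}\otimes\operatorname{diag}(q,q^{-1}).$$
Thus (2) becomes $q\,vu=q^{-1}uv$, which holds in $P$.

**Restriction is injective on concomitants.** Consider the homomorphism $\Phi=(\rho\otimes\mathrm{id})\circ\operatorname{Ad}:\mathcal N\to P\otimes H$. By (1),
$$\Phi(X)=u\begin{pmatrix}t_{22}\\-qt_{21}\end{pmatrix}\begin{pmatrix}t_{21}&t_{22}\end{pmatrix},\qquad
\Phi(Y)=v\begin{pmatrix}-q^{-1}t_{12}\\t_{11}\end{pmatrix}\begin{pmatrix}t_{11}&t_{12}\end{pmatrix}.$$
Up to nonzero scalars, $\Phi$ sends $\beta,\delta,\gamma$ to $ut_{22}^2,\ ut_{21}t_{22},\ ut_{21}^2$. It sends the corresponding entries of $Y$ to $vt_{12}^2,\ vt_{11}t_{12},\ vt_{11}^2$. So the basis elements $\mu\nu$ of bidegree $(k,l)$ go to nonzero multiples of distinct monomials
$$u^kv^l\otimes t_{21}^{\,i}\,t_{22}^{\,2k-i}\,t_{11}^{\,j}\,t_{12}^{\,2l-j}\qquad(0\le i\le2k,\ \ 0\le j\le2l).$$
For fixed $(k,l)$, these monomials in the entries of $T$ have the same degree and are independent in $\mathcal M$. They remain independent in $H$, because a nonzero multiple of $\det_q-1$ in the graded domain $\mathcal M$ is never homogeneous. Hence $\Phi$ is injective. A concomitant $F$ satisfies $\Phi(F)=T^{-1}\rho(F)T$, so $\rho(F)=0$ implies $F=0$.

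**The image.** Let $F\in\mathcal T(\mathcal N)$ have bidegree $(k,l)$. Then $\rho(F)=u^kv^lG$ with $G\in M_2(\mathbb C)$. Apply the homomorphism $H\to\mathbb C[z^{\pm1}]$, $T\mapsto\operatorname{diag}(z^{-1},z)$, to the equation $\Phi(F)=T^{-1}\rho(F)T$. It turns $\Phi(X)$ into $z^2\rho(X)$ and $\Phi(Y)$ into $z^{-2}\rho(Y)$, so
$$z^{2(k-l)}G_{ij}=z^{2(j-i)}G_{ij}.$$
Thus $G_{ij}=0$ unless $j-i=k-l$. If $k=l=0$, then also $TG=GT$, which forces the diagonal matrix $G$ to be scalar because $t_{12}\ne0$.

Therefore $\rho(\mathcal T(\mathcal N))$ lies in the span of the linearly independent matrices
$$I,\qquad(uv)^{n+1}E_{11},\qquad(vu)^{n+1}E_{22},\qquad(uv)^nuE_{12},\qquad(vu)^nvE_{21}\qquad(n\ge0). \tag{4}$$
These are exactly the images of the alternating words $I$, $(XY)^{n+1}$, $(YX)^{n+1}$, $(XY)^nX$ and $(YX)^nY$. ∎

### Lifting the basis

**Lemma 5.** *Let $\mathcal C$ be an $\mathbb N$-graded comodule algebra. Let $z\in\mathcal C$ be a homogeneous central coinvariant of positive degree that is not a zero divisor. If homogeneous concomitants $W_i$ reduce to a basis of $\mathcal T(\mathcal C/z\mathcal C)$, then the elements $z^nW_i$, $n\ge0$, form a basis of $\mathcal T(\mathcal C)$.*

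*Proof.* A homogeneous concomitant can be written as $\sum c_iW_i+zF$, with $c_i\in\mathbb C$ and $F$ a matrix of smaller degree. Cancelling $z\otimes1$ in $\operatorname{Ad}(zF)=T^{-1}zFT$ shows that $F$ is a concomitant. Spanning follows by induction on the degree. A nontrivial linear relation among the $z^nW_i$, divided by the lowest power of $z$ occurring in it, would give a nontrivial relation among the $W_i$ modulo $z$. ∎

*Proof of Theorem 1.* Since $\mathcal A$ is free over $Z$, each of $A,B,C,D$ is a non-zero-divisor modulo the preceding ones. Start from Lemma 4 and apply Lemma 5 four times. This shows that the alternating words form a $Z$-basis of $\mathcal T(\mathcal A)$.

By Lemma 3, the algebra presented in Theorem 1 maps to $\mathcal T(\mathcal A)$. It is spanned over $Z$ by its alternating words, and these map to a basis. So the map is an isomorphism. ∎

## 4. Proof of Theorem 2

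Apply Theorem 1 at $q$ and at $1$. This gives a bigraded isomorphism $\mathcal T_q(2,2)\to\mathcal T(2,2)$ taking $X,Y,A,B,C,D$ to $x,y,a,b,c,d$. It therefore takes $\mathcal G_q(2,2)$ onto $\mathcal G(2,2)$. Only the two explicit formulas remain.

**The image of $E$.** Write $\overline F=(\operatorname{tr}F)I-F$. Let $\hat R=\tau R$, where $\tau$ is the flip, and let $w=e_1\otimes e_2-q\,e_2\otimes e_1\in\mathbb C^2\otimes\mathbb C^2$. From the definitions,
$$\hat R^{\pm1}=q^{\pm1}-q^{-1}ww^{\mathsf t},\qquad w^{\mathsf t}F_2w=q^2\operatorname{tr}F.$$
Hence, for every $F\in M_2(\mathcal A)$,
$$\hat Rw=-q^{-1}w,\qquad\hat RF_2w=-q\,\overline F_2w,\qquad\hat R^{-1}F_2w=(q^{-1}F-q\operatorname{tr}F)_2\,w.$$
Relation (2) can be written as $Y_2\hat RX_2=\hat RX_2\hat R^{-1}Y_2\hat R$. Applying both sides to $w$ gives
$$-q\,(Y\overline X)_2\,w=\hat R\,(BX-q^{-2}XY)_2\,w=-q\,(B\overline X-q^{-2}\overline{XY})_2\,w.$$
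Since $F_2w$ determines $F$, we get $\overline{XY}=q^2(B-Y)(A-X)$. Equivalently,
$$E=AY+BX-YX-q^{-2}XY. \tag{5}$$
At $q=1$ this reads $e=ay+bx-yx-xy$. So $E$ maps to $e+(1-q^{-2})xy$.

**The Hilbert series.** We may now take $q=1$ and write $\mathcal T,\mathcal G$ for the two rings. The formula is that of [FHL], and it follows quickly from Theorem 1. The alternating words have generating function $(1+s)(1+t)/(1-st)$, so $\mathcal T$ has Hilbert series
$$\frac1{(1-s)^2(1-t)^2(1-st)}.$$
Put $\omega=xy-yx$. The two quadratic relations give
$$a\omega=x\omega+\omega x,\qquad b\omega=y\omega+\omega y,\qquad c\omega=x\omega x,\qquad d\omega=y\omega y.$$
As $\mathcal T=Z\mathcal G$, these imply $\mathcal G\omega\mathcal G=\mathcal T\omega\mathcal T=\mathcal T\omega$. This is a copy of $\mathcal T$ shifted by bidegree $(1,1)$, because $\det\omega\ne0$.

The quotient $\mathcal G/\mathcal G\omega\mathcal G$ is commutative, and evaluation at scalar matrices shows that it is a polynomial ring in $x,y$. So $\mathcal G$ has Hilbert series
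$$\frac1{(1-s)(1-t)}+\frac{st}{(1-s)^2(1-t)^2(1-st)},$$
as claimed. ∎

**Remark.** The structure theorem [DL, Theorem 5.2(i),(ii)] also follows. Let $\theta=\operatorname{tr}(XY)$, so that $\rho(\theta)=uv$. The proof of Lemma 4, applied to scalar matrices, shows that the powers of $\theta$ form a basis of the coinvariants of $\mathcal N$. Comparison with (4) shows that $\theta^nI,\theta^nX,\theta^nY,\theta^nXY$ $(n\ge 0)$ form a basis of $\mathcal T(\mathcal N)$.

Lemma 5 holds verbatim for coinvariants. Hence, for every $q$, the ring $\mathcal R_q(2,2)=\mathbb C[A,B,C,D,\theta]$ is polynomial, and $\mathcal T_q(2,2)$ is a free left module over it on $I,X,Y,XY$. If $q^2\ne-1$, one may replace $C,D$ by $\operatorname{tr}X^2,\operatorname{tr}Y^2$, since $\operatorname{tr}X^2=A^2-(1+q^{-2})C$. Theorem 1 and (5) also show that the relations for $XE$ and $YE$ in [DL, Theorem 5.2(iii)] are redundant.

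## 5. Arbitrary $N$ and $m$

**Theorem 6** ([DL, Theorems 4.2 and 4.4]).

(a) *If $q$ is not a root of unity, then $\mathcal R_q(N,m)$ and $\mathcal T_q(N,m)$ have the same $\mathbb Z^m$-graded Hilbert series as $\mathcal R(N,m)$ and $\mathcal T(N,m)$ respectively.*

(b) *If $q$ is transcendental, then $\mathcal R_q(N,m)$ is generated by the quantum traces of the words of length at most $N^2$ in the $X(i)$. Moreover, $\mathcal T_q(N,m)$ is generated, as a left or as a right $\mathcal R_q(N,m)$-module, by the words of length at most $N^2-1$.*

In [DL], part (b) is deduced from (a), and (a) from a Poincaré–Birkhoff–Witt theorem for $\mathcal B$. That theorem is obtained from Majid's transmutation and an analysis of fourteen families of relations.

Our proof of (a) is their character argument with the Poincaré–Birkhoff–Witt step and the splitting of the adjoint comodule removed. Our proof of (b) uses the lifting idea of Lemma 5 with $z=q-1$. It needs neither (a) nor any representation theory of the quantum group.

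*Proof of (a).* The character of a finite-dimensional $H$-comodule means the character of its restriction to the diagonal torus. We use two standard facts, on which [DL] also relies.

- Transmutation identifies $\mathcal B$, as a graded comodule, with $\mathcal M$ under the adjoint coaction [M, §7.4], [KlS, §10.3].
- If $q=1$ or $q$ is not a root of unity, finite-dimensional $H$-comodules are semisimple. The simple ones are indexed by the dominant weights of $SL_N$ and have the Weyl characters [KlS, Chapters 7 and 11].

Each ordered monomial of $\mathcal M$ has its classical weight. By the first fact, every multihomogeneous component $\mathcal A_{\mathbf d}$ of $\mathcal A=\mathcal B^{\otimes m}$ therefore has its classical character. By the second, $\dim\operatorname{Hom}^H(U,V)$ depends only on the characters of $U$ and $V$, and not on $q$.

The components of multidegree $\mathbf d$ of $\mathcal R_q$ and $\mathcal T_q$ are $\operatorname{Hom}^H(\mathbb C,\mathcal A_{\mathbf d})$ and $\operatorname{Hom}^H(\mathcal B_1,\mathcal A_{\mathbf d})$, where $\mathcal B_1$ is the span of the entries of $X$. This proves (a). ∎

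*Proof of (b).* As in [DL], we use the classical theorem of Procesi and Razmyslov [P, Ra]. It says that in characteristic zero the classical concomitants are spanned by the products
$$\operatorname{Tr}(W_1)\cdots\operatorname{Tr}(W_r)\,W, \tag{6}$$
where the $W_i$ are words of length at most $N^2$ and $W$ is a word of length at most $N^2-1$. The invariants are spanned by the same products without $W$.

Coinvariants and concomitants are kernels of linear maps defined over $\mathbb Q(q)$, so we may work over that field. Let $h=q-1$, and let $\mathcal O=\mathbb Q[q]_{(h)}$, a discrete valuation ring. Let $L\subset\mathcal A$ and $H_0\subset H$ be the $\mathcal O$-subalgebras generated by the entries of the $X(i)$ and of $T$ respectively. Here $H_0$ is the usual integral form of $H$, with $H_0/hH_0=\mathbb Q[SL_N]$.

Both algebras are torsion-free, hence flat, over $\mathcal O$. So $L\otimes_{\mathcal O}H_0$ embeds in $\mathcal A\otimes H$, and $\operatorname{Ad}$ maps $L$ into it. Since $R\equiv I\pmod h$, the algebra $L/hL$ is commutative. It is thus an equivariant graded quotient of the classical coordinate ring. By complete reducibility for $SL_N$, its concomitants lift to classical ones, so they are spanned by the images of the products (6).

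Fix a degree. Let $U$ be the $\mathcal O$-module of concomitants of that degree with entries in $L$. It is finitely generated, because each graded piece of $L$ is. Let $U'\subset U$ be the span of the products (6) of that degree, formed with the $X(i)$ and $\operatorname{Tr}_q$.

For $F\in U$, we have just shown that some $F'\in U'$ is congruent to $F$ modulo $hM_N(L)$. Then $(F-F')/h\in U$. Hence $U=U'+hU$, and Nakayama's lemma gives $U=U'$. Clearing denominators shows that the quantum products (6) span $\mathcal T_q$.

The same argument with $W$ placed first gives the statement about right modules. With $W$ omitted, it gives the statement about $\mathcal R_q$. ∎
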